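# Product formulas for icanonical bases of type AIV

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen computed the icanonical basis for the quasi-split pair $(\mathfrak{sl}_3,\mathfrak{gl}_2)$, for two choices of parameters. We treat the real rank one pairs $(\mathfrak{sl}_{N+1},\mathfrak{gl}_N)$ for all $N\ge2$ and all admissible parameters. We give a product formula for the transition matrix to Lusztig's canonical basis, and one for its inverse. These determine the whole icanonical basis of every module $L(m\omega_1+n\omega_N)$, and all diagonal blocks of the transition matrix of an arbitrary simple module. A second theorem computes the dual icanonical basis of an arbitrary simple module outside an explicit range. The case $N=2$ contains Chen's formulas.

## 1. Setting and results

### 1.1. The icanonical basis

Let $N\geq 2$ and $\mathbf U=U_q(\mathfrak{sl}_{N+1})$, with the conventions of [L]. In particular,
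$$\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i .$$
Put $\alpha_{ab}=\alpha_{a+1}+\dots+\alpha_b$ and $\gamma=\alpha_{0N}=\omega_1+\omega_N$. Let $\tau$ be the diagram automorphism. The nodes $1<j<N$ are called *black*, and they generate a subalgebra $\mathbf U_\bullet$. With $[x,y]_{q^{-1}}=xy-q^{-1}yx$, define
$$E_{[a,a]}=E_a,\qquad E_{[a,b]}=[E_a,E_{[a+1,b]}]_{q^{-1}},\qquad Z=E_{[1,N]} .$$

The iquantum group $\mathbf U^\imath$ of type AIV is generated by $\mathbf U_\bullet$, the $K_\mu$ with $(\mu,\gamma)=0$, and
$$B_1=F_1+\varsigma_1E_{[2,N]}K_1^{-1},\qquad B_N=F_N+\varsigma_N\tau(E_{[2,N]})K_N^{-1}.$$
The parameters admissible in [BW] are
$$\varsigma_1=\sigma q^\kappa,\qquad \varsigma_N=(-1)^N\sigma q^{N-1-\kappa}\qquad(\sigma=\pm1,\ \kappa\in\mathbb Z).$$
We set $\sigma_j=(-1)^{j-1}\sigma$.

Let $\mathbf B$ be the canonical basis of $\mathbf U^-$. For $b\in\mathbf B$, let $\varepsilon_i(b)$ and $\varepsilon_i^*(b)$ be the largest $k$ with $b\in F_i^k\mathbf U^-$ and $b\in\mathbf U^-F_i^k$, respectively. The simple module $L(\lambda)$, where $\lambda=\sum\lambda_i\omega_i$, has highest weight vector $\eta$. Identifying $b$ with $b\eta$, its canonical basis is $\mathbf B(\lambda)=\{b:\varepsilon_i^*(b)\le\lambda_i\text{ for all }i\}$.

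We use the following results of [BW, §§3–5].

* There is a bar involution $\psi_\imath$ of $\mathbf U^\imath$ that fixes $B_1,B_N$ and is the usual one on the other generators.
* There is a unique $\Upsilon=1+\sum_{\nu>0}\Upsilon_\nu$, with $\Upsilon_\nu\in\mathbf U^+_\nu$, such that $\psi_\imath(u)\Upsilon=\Upsilon\bar u$ for $u\in\mathbf U^\imath$.
* Put $\psi_\imath(v)=\Upsilon\bar v$ on $L(\lambda)$. For $b\in\mathbf B(\lambda)$ there is a unique $\psi_\imath$-fixed vector $b^\imath\in b+\sum q^{-1}\mathbb Z[q^{-1}]b'$, where $b'$ runs over elements of higher weight.

The $b^\imath$ form the *icanonical basis*. Let $\{\phi_b\}$ and $\{\phi_b^\imath\}$ be the bases of $L(\lambda)^*$ dual to $\{b\}$ and $\{b^\imath\}$. We regard $L(\lambda)^*$ as a right module.

### 1.2. Previous results

In rank one, closed formulas are known for the diagonal type [L, 25.3] and for the split type [BeW], [S].

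For type AIV, the best result is Chen's [C]. It treats $N=2$ with $(\varsigma_1,\varsigma_2)=(q,1)$ or $(1,q)$. Chen computes the transition matrices between the icanonical basis and the monomial basis of Wang and Zhang [WZ], on modules and on the modified algebra. He also expands $b^\imath$ in the canonical basis. His formulas split into cases according to signs and parities.

For $N\ge3$, the element $\Upsilon$ was computed by Dobson and Kolb [DK]. Compatibility of the icanonical basis with one-dimensional quotients was proved in [W], [M]. I know of no earlier closed formula for the basis itself when $N\geq3$.

### 1.3. New results

Let $b\in\mathbf B(\lambda)$ have weight $\lambda-\sum d_i\alpha_i$. Put $r_i=d_i-d_{i+1}$ and $r_i^\pm=\max(\pm r_i,0)$ for $1\le i<N$, and set $r_0^-=r_N^+=0$. We attach a vector $p=(p_1,\dots,p_N)$ to $b$ in two situations.

**Case F (the full basis).** Here $\lambda=m\omega_1+n\omega_N$ and $b$ is arbitrary. Put $p_j=\lambda_j-\varepsilon_j^*(b)$ for $j=1,N$, and $p_j=\varepsilon_j(b)-r_j^+-r_{j-1}^-$ for black $j$.

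**Case H (black-highest elements).** Here $\lambda$ is arbitrary and $\varepsilon_j(b)=0$ for all black $j$. Put $p_j=\lambda_j-\varepsilon_j^*(b)$ for all $j$.

For $N=2$ the two cases coincide and cover all $\lambda$ and all $b$. By Proposition 3.2, $b\mapsto(r,p)$ is a bijection onto the set of $(r,p)\in\mathbb Z^{N-1}\times\mathbb N^N$ satisfying
$$\text{(F)}\ \ \sum_{j<N}p_j+\sum_i r_i^+\le m,\quad \sum_{j>1}p_j+\sum_i r_i^-\le n;\qquad \text{(H)}\ \ p_j+r_j^++r_{j-1}^-\le\lambda_j\ \text{ for all } j .$$
We write $b_{r,p}$, $\phi_{r,p}$ and so on, and put $b_{r,p}=0$ if the inequalities fail. Define
$$A_j=\kappa+1-j+\sum_{i\ge j}r_i^+-\sum_{i<j}r_i^-+\sum_{i>j}p_i-\sum_{i<j}p_i .$$

Let $J(n,A)=\{A-n,A-n+2,\dots,A+n\}$, which is empty for $n=-1$. Put $\ell_a(z)=1-\operatorname{sgn}(a)q^{-|a|}z$, so that $\ell_0=1$. Put $\hat\ell_a=\ell_a$ for $a\ne0$, and $\hat\ell_0=1-z^2$. Define
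$$\sum_{t\ge0}T_t(n,A)z^t=\prod_{a\in J(n,A)}\hat\ell_a(z)^{-1},\qquad \sum_{t\ge0}S_t(n,A)z^t=\prod_{a\in J(n-1,A)}\ell_a(z).$$

**Theorem A.** *For all $N\ge2$ and all admissible parameters, with $|t|=\sum t_j$,*
$$b^\imath_{r,p}=\sum_{t\in\mathbb N^N}q^{-\binom{|t|}2}\prod_{j=1}^N\sigma_j^{t_j}T_{t_j}(p_j,A_j)\;b_{r,p+t},\tag{1}$$
$$\phi^\imath_{r,p}=\sum_{0\le t\le p}q^{\binom{|t|}2}\prod_{j=1}^N\sigma_j^{t_j}S_{t_j}(p_j,A_j)\;\phi_{r,p-t}.\tag{2}$$
*In Case F both identities are exact. In Case H, (2) is exact and (1) holds modulo $\sum_{j\text{ black}}F_jL(\lambda)$, which is the span of the remaining canonical basis elements.*

For the second theorem, let $R=\bigoplus_\lambda L(\lambda)^*$, with product dual to the embeddings $L(\lambda+\mu)\to L(\lambda)\otimes L(\mu)$, $\eta\mapsto\eta\otimes\eta$. Let $x_0,x_N\in L(\omega_1)^*$ be the dual canonical elements of highest and lowest weight. Put $c_0(M)=1$, and for $k\ge1$ put
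$$c_k(M)=\begin{cases}0,&M\le0,\\[2pt] \frac1{[k]!}\prod_{i=0}^{k-1}[M-2i],&M>0\text{ even},\\[2pt] \frac{[M+1-k]}{[k]!}\prod_{i=0}^{k-2}[M-1-2i],&M>0\text{ odd}.\end{cases}$$

**Theorem B.** *Let $\lambda$ and $b\in\mathbf B(\lambda)$ be arbitrary. Put $s=\lambda_1-\varepsilon_1^*(b)$ and $M=\kappa+(\lambda,\gamma)-d_N$. Then $\phi_b=x_0^s\chi$ for a dual canonical element $\chi$, and every $x_0^{s-k}\chi x_N^k$ with $0\le k\le s$ is dual canonical. If $M\le2s$, then*
$$\phi_b^\imath=\sum_{k=0}^s\sum_{t\ge0}(-\sigma)^kc_k(M)\,\varsigma_1^t\,q^{\binom t2}\,\big(x_0^{s-k}\chi x_N^k\big)\frac{Z^t}{[t]!}.\tag{3}$$

For $N=2$, the condition $M\le2s$ is Chen's condition $\alpha>0$. Applying $\tau$ gives a mirror version of Theorem B. For fixed $b$ and $\lambda_2,\dots,\lambda_{N-1}$, one of the two versions applies for all but finitely many values of $\lambda_1-\lambda_N$.

Section 7 derives all diagonal blocks, the signs of the coefficients, and Chen's formulas. For general $\lambda$ and $N\ge3$, we do not determine the entries that lie outside both the diagonal blocks and the range of Theorem B.

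## 2. The quasi K-matrix

Let $\exp_q(z)=\sum_k q^{-\binom k2}z^k/[k]!$. We use two standard identities:
$$\exp_q(-z)^{-1}=\sum_kq^{\binom k2}\frac{z^k}{[k]!},\qquad \exp_q(x+y)=\exp_q(x)\exp_q(y)\ \text{ if }yx=q^2xy .$$
Put $X=\varsigma_1Z$, $g=\exp_q(-X)$ and $h=\exp_q(\bar X)$. Then $\bar g=h^{-1}$.

The next lemma is due to Dobson and Kolb [DK]. We prove it in our conventions.

**Lemma 2.1.** *We have $\Upsilon=gh=hg$. Hence $\psi_\imath(v)=g\,\overline{g^{-1}v}$.*

*Proof.* The standard relations between root vectors in type A say that $Z$ commutes with $\mathbf U_\bullet$, that $E_1Z=qZE_1$, and that $E_NZ=q^{-1}ZE_N$. So $Z$ commutes with $\bar Z$, and $C=E_{[2,N]}K_1^{-1}$ satisfies $ZC=q^2CZ$.

From $Z=[E_1,E_{[2,N]}]_{q^{-1}}$ we get $F_1Z=ZF_1+C$. Hence
$$F_1Z^k=Z^kF_1+q^{k-1}[k]CZ^{k-1},$$
which gives $B_1g=gF_1$. Applying the bar involution gives $F_1h=h\bar B_1$. Therefore $B_1gh=gh\bar B_1$.

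Since $\bar Z=(-q)^{N-1}\tau(Z)$, we have $\bar X=-\varsigma_N\tau(Z)$. The symmetric argument therefore gives $B_Nhg=hg\bar B_N$. The other generators commute with $gh$. Now use the uniqueness of $\Upsilon$. ∎

For an antilinear involution $\psi$, call a functional $\phi$ *$\psi$-real* if $\phi(\psi v)=\overline{\phi(v)}$ for all $v$.

**Lemma 2.2.** *A $\psi_\imath$-fixed vector in $b+\sum q^{-1}\mathbb Q[q^{-1}]b'$ equals $b^\imath$. A $\psi_\imath$-real functional in $\phi_b+\sum q^{-1}\mathbb Q[q^{-1}]\phi_{b'}$ equals $\phi^\imath_b$.*

*Proof.* Its coordinates in the icanonical basis, or in the dual basis, are bar-invariant and lie in $\delta_{bb'}+q^{-1}\mathbb Q[q^{-1}]$. So they equal $\delta_{bb'}$. ∎

The subspace $\sum_{j\text{ black}}F_jL(\lambda)$ is $\psi_\imath$-stable. It is spanned by the canonical basis elements that are not black-highest [L, 14.3]. Hence Lemma 2.2 also holds in the quotient by this subspace.

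## 3. The action of $Z$ on the canonical basis

### 3.1. Products of dual canonical elements

Let $\phi\in L(\lambda)^*$ be supported on the weight space of weight $\xi$. Write $\lambda_\phi=\lambda$ for its *degree*, $\xi_\phi=\xi$ for its *weight*, and $\nu_\phi=\lambda-\xi$ for its *depth*. Put $\bar\phi(v)=\overline{\phi(\bar v)}$. We write $\doteq$ for equality up to a power of $q$.

Let $\mathcal S$ be the graded dual of $\mathbf U^-$, with the shuffle product
$$(ff')(F_{i_1}\cdots F_{i_n})=\sum_{I\subset\{1,\dots,n\}}q^{\sum_{a<b,\ a\in I,\ b\notin I}(\alpha_{i_a},\alpha_{i_b})}f(F_I)f'(F_{I^c}),$$
where $F_I$ is the subword indexed by $I$. Lusztig's bilinear form identifies $\mathcal S$ with the opposite algebra of $\mathbf U^-$, so $\mathcal S$ is a domain. Word reversal $*$ is an anti-automorphism of $\mathcal S$, and it permutes the dual canonical basis [L, 14.4].

Define $\iota(\phi)(u)=\phi(u\eta)$. This embeds each $L(\lambda)^*$ in $\mathcal S$ and preserves dual canonical elements. The formula for $\Delta(F_i)$ gives
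$$\iota(\phi\chi)=q^{-(\nu_\phi,\lambda_\chi)}\iota(\phi)\iota(\chi).\tag4$$
For $f,f'$ of depths $\nu,\nu'$, the shuffle formula gives $\overline{ff'}=q^{-(\nu,\nu')}\bar f'\bar f$. Hence
$$\overline{\phi\chi}=q^{\Lambda(\phi,\chi)}\bar\chi\bar\phi,\qquad \Lambda(\phi,\chi)=(\lambda_\phi,\lambda_\chi)-(\xi_\phi,\xi_\chi).\tag5$$

Write $\phi\prec\chi$ if $\phi\chi=q^{\Lambda(\phi,\chi)}\chi\phi$. This relation is preserved under products in either argument. For bar-invariant $\phi$ and $\chi$, it says that $\phi\chi$ is bar-invariant.

**Lemma 3.1.** *Let $\phi,\chi\in R$ be dual canonical.*

*(a) If for each $\nu>0$ either $\phi\mathbf U^-_{-\nu}=0$ or $\chi\mathbf U^+_\nu=0$, then $\phi\prec\chi$.*

*(b) If $\phi\prec\chi$, then $\phi\chi$ is dual canonical.*

*Proof.* By [L, 27.1.7, 27.3.2], the canonical basis of $L(\lambda+\mu)$ is part of a basis
$$b\diamond b'\in b\otimes b'+\sum q^{-1}\mathbb Z[q^{-1}]\,b_1\otimes b_1'$$
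of $L(\lambda)\otimes L(\mu)$. This basis is fixed by $\Theta\circ(\bar{\ }\otimes\bar{\ })$, where $\Theta\in1+\sum_{\nu>0}\mathbf U^-_{-\nu}\otimes\mathbf U^+_\nu$.

In (a) we have $(\phi\otimes\chi)\Theta=\phi\otimes\chi$. So $\phi\chi$ takes bar-invariant values on the canonical basis.

In (b), these values are bar-invariant elements of $\mathbb Z[q^{-1}]$, hence constants. At most one constant term is nonzero, and it then equals $1$. Finally, $\phi\chi\neq0$ by (4). ∎

### 3.2. A monomial description

The dual canonical basis of $L(\omega_j)^*$ consists of the quantum minors $D_S$, where $S\subset\{0,\dots,N\}$ and $|S|=j$. The generator $E_i$ replaces $i-1$ by $i$ in $S$, and $F_i$ replaces $i$ by $i-1$. The result is zero when the replacement is impossible. Put
$$P_j=D_{\{0,\dots,j-1\}},\qquad P_j'=D_{\{1,\dots,j-1,N\}},\qquad x_i=D_{\{i\}},\qquad y_i=D_{\{i\}^c},$$
$$\hat x_i=D_{\{1,\dots,i\}},\qquad \hat y_i=D_{\{0,\dots,i-1,N\}} .$$
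Thus $x_0=P_1$, $x_N=P_1'=\hat y_0$, $y_N=P_N$ and $y_0=P_N'=\hat x_N$.

The functionals $\iota(x_i)$ and $\iota(y_i)$ are the indicator functions of the words $F_i\cdots F_1$ and $F_{i+1}\cdots F_N$. Their reversals are $\iota(\hat x_i)$ and $\iota(\hat y_i)$.

For black $j$, the element $P_j'$ is killed by $F_1^2$, by $F_N^2$, and by all black $F_i$. Hence $\iota(P_j')^*=\iota(Q_j)$ for a dual canonical element $Q_j\in L(\gamma)^*$ of weight $0$.

The next proposition is an instance of the multiplicativity of dual canonical bases studied in [BZ] and [GLS]. We give a direct proof.

**Proposition 3.2.** *The parametrizations in §1.3 are bijections, and*
$$\text{(H)}\quad \phi_{r,p}\doteq\prod_{j}P_j^{p_j}(P_j')^{k_j}\prod_{0<i<N}\hat x_i^{r_i^+}\hat y_i^{r_i^-},$$
$$\text{(F)}\quad \phi_{r,p}\doteq x_0^{p_1}y_N^{p_N}x_N^{k}y_0^{k'}\prod_{1<j<N}Q_j^{p_j}\prod_{0<i<N}x_i^{r_i^+}y_i^{r_i^-}.$$
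*The exponents $k_j,k,k'\ge0$ are determined by the degree $\lambda$. The factors of each monomial commute up to powers of $q$.*

*Proof.* Let $\nu>0$. If $x_i\mathbf U^-_{-\nu}\neq0$ or $y_i\mathbf U^+_\nu\ne0$, then $\nu=\alpha_{ai}$ with $a<i$. If $x_i\mathbf U^+_\nu\ne0$ or $y_i\mathbf U^-_{-\nu}\neq0$, then $\nu=\alpha_{ib}$ with $b>i$. Lemma 3.1(a) gives
$$x_i\prec x_j\ \ (i\le j),\qquad y_i\prec y_j\ \ (i\ge j),\qquad x_i\prec y_j\ \ (i\ne j).$$
So $x_1^{r_1^+}\cdots x_{N-1}^{r_{N-1}^+}y_{N-1}^{r_{N-1}^-}\cdots y_1^{r_1^-}$ is dual canonical for every $r$. Applying $*$ and (4), the corresponding monomial in the $\hat x_i,\hat y_i$ is dual canonical up to a power of $q$, and its factors $q$-commute.

Call $\phi$ black-highest if $\phi F_j=0$ for all black $j$. Products of the $P_j,P_j',\hat x_i,\hat y_i$ are black-highest. Every $F_i$ kills $P_j$, and $P_j'\mathbf U_\nu^+\ne0$ only if $\nu$ is supported on the black nodes. Hence, for dual canonical $\chi$,
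$$P_j\prec\chi\ \text{ always},\qquad \chi\prec P_j'\ \text{ if $\chi$ is black-highest}.\tag6$$
Thus every monomial of the form (H) is dual canonical up to a power of $q$.

For homogeneous $f\ne0$ in $\mathcal S$, let $\varepsilon_i^*(f)$ be the largest $k$ with $f(\mathbf U^-F_i^k)\ne0$. This agrees with $\varepsilon_i^*(b)$ when $f$ is dual to $b$. It is additive on products, by the shuffle formula and because $\mathcal S$ is a domain. The image under $\iota$ of the monomial (H) therefore has
$$\varepsilon_j^*=k_j+r_j^++r_{j-1}^-,\qquad \text{depth}\ \ \sum_i (r_i^+\alpha_{0i}+r_i^-\alpha_{iN})+\sum_jk_j\gamma .$$
These data determine $r$ and the $k_j$, so the images are distinct. Their generating function by depth is
$$\frac1{(1-e^\gamma)^N}\prod_{i=1}^{N-1}\frac{1-e^\gamma}{(1-e^{\alpha_{0i}})(1-e^{\alpha_{iN}})}.$$
By the PBW theorem, this is the character of $\mathbf U^-/\sum_{j\text{ black}}F_j\mathbf U^-$. So we have found all black-highest dual canonical elements. The exponent of $P_j$ is $\lambda_j-\varepsilon_j^*$, which proves Case H.

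Now apply $*$. The dual canonical elements of $\mathcal S$ with $\varepsilon_j^*=0$ for all black $j$ are, up to powers of $q$, the images of the monomials (F) without their factors $x_0,y_N$. The exponent of $Q_j$ is $\varepsilon_j-r_j^+-r_{j-1}^-$. By additivity, such a monomial has degree $\varepsilon_1^*\omega_1+\varepsilon_N^*\omega_N$. Since $\iota(x_0)=\iota(y_N)=1$, Case F follows. ∎

### 3.3. The formula for $Z$

Let $\mathbf e_j$ be the $j$-th unit vector.

**Proposition 3.3.** *In both cases,*
$$\phi_{r,p}X=\sum_{j=1}^N\sigma_jq^{A_j}[p_j]\,\phi_{r,p-\mathbf e_j}.$$

*Proof.* In Case F, for black $j$, put $\pi_j=Q_j$ and $\pi_j'=x_Ny_0$. Otherwise put $\pi_j=P_j$ and $\pi_j'=P_j'$. Then $p_j$ is the exponent of $\pi_j$ in $\phi_{r,p}$. Replacing one factor $\pi_j$ by $\pi_j'$ changes $p$ to $p-\mathbf e_j$.

*Step 1: one factor.* We claim that
$$\pi_jE_i=0\quad(i\ne j),\qquad \pi_jE_jE_{j-1}\cdots E_1E_{j+1}\cdots E_N=\pi_j' .$$
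This is clear for $P_j$. For $Q_j$, let $b_\beta$ be the canonical basis element of $L(\gamma)$ whose weight is the root $\beta$. Then
$$E_ib_{-\alpha_i}=F_ib_{\alpha_i}=F_iF_{i-1}\cdots F_1F_{i+1}\cdots F_N\eta,$$
and by its definition $Q_j$ takes the value $\delta_{ij}$ on this vector. Moreover, $E_{j-1}\cdots E_1E_{j+1}\cdots E_Nb_{-\gamma}=b_{-\alpha_j}$, and $x_Ny_0$ is dual to $b_{-\gamma}$. This proves the claim.

The element $Z$ is a sum over commutation classes of words containing each $E_i$ once. A class has one factor $-q^{-1}$ for each $i$ such that $E_{i+1}$ precedes $E_i$. The word in the claim represents the only class all of whose words begin with $E_j$. Hence
$$\pi_jZ=(-q)^{1-j}\pi_j'.$$

*Step 2: a Leibniz rule.* Induction on $N$ gives
$$\Delta(Z)=Z\otimes1+K_\gamma\otimes Z+(1-q^{-2})\sum_{k=1}^{N-1}E_{[1,k]}K_{\alpha_{kN}}\otimes E_{[k+1,N]}.\tag7$$
Order the factors $\chi_1,\chi_2,\dots$ of $\phi_{r,p}$ in three groups:

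1. the $x_i$ or $\hat x_i$ with $0<i<N$, and the $P_j'$;
2. the product $\pi_N^{p_N}\cdots\pi_1^{p_1}$;
3. the $y_i$ or $\hat y_i$ with $0<i<N$.

A factor in the first group is a minor $D_S$ with $0\notin S$, so it is killed by every word in the $E_i$ that contains $E_1$. A factor in the third group has $N\in S$, so it is killed by every such word that contains $E_N$. In particular, $Z$ kills all these factors.

Suppose $\chi_aE_{[1,k]}\ne0$ with $k<N$. Then $\chi_a$ is in the third group, or $\chi_a=\pi_j$ with $j\le k$. So each later factor is in the third group or is killed by $E_{k+1},\dots,E_N$. It follows that $(\chi_{a+1}\chi_{a+2}\cdots)E_{[k+1,N]}=0$.

Thus the last sum in (7) never contributes. The element $Z$ acts on the ordered product one factor at a time, with a coefficient $q^{(\gamma,\xi_\chi)}$ for each earlier factor $\chi$.

*Step 3: normalization.* For two factors, define $n(\phi,\chi)\in\mathbb Z$ by requiring $q^{n(\phi,\chi)}\phi\chi$ to be dual canonical. By (5),
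$$n(\phi,\chi)+n(\chi,\phi)=\Lambda(\phi,\chi).\tag8$$
By (5) and (8), $q^{\sum_{a<b}n(\chi_a,\chi_b)}\chi_1\chi_2\cdots$ is bar-invariant, so it equals $\phi_{r,p}$.

We claim that for every factor $\chi$,
$$\rho_j(\chi):=n(\pi_j',\chi)-n(\pi_j,\chi)=(\omega_j,\nu_\chi)+(\gamma,\xi_\chi).\tag9$$
First, $\chi\prec\pi_j'$. In Case H this is (6), and in Case F it holds because $\pi_j'$ has lowest weight. So $n(\pi_j',\chi)=\Lambda(\pi_j',\chi)$.

If $\pi_j=P_j$, then $n(\pi_j,\chi)=0$, and (9) follows because $P_j'$ has weight $\omega_j-\gamma$.

If $\pi_j=Q_j$, then $\Lambda(\pi_j',\chi)=(\gamma,\lambda_\chi)+(\gamma,\xi_\chi)$. The element $\iota(\chi)^*$ is black-highest, so $q^{-(\nu_\chi,\omega_j)}\iota(\chi)^*\iota(P_j')$ is dual canonical by (4) and (6). Applying $*$ and (4) gives $n(Q_j,\chi)=(\gamma,\lambda_\chi)-(\omega_j,\nu_\chi)$. This proves (9).

By (8), we also have $(\gamma,\xi_\chi)+n(\chi,\pi_j)-n(\chi,\pi_j')=\rho_j(\chi)$. Therefore a given occurrence of $\pi_j$ contributes $(-q)^{1-j}q^{e}\phi_{r,p-\mathbf e_j}$ to $\phi_{r,p}Z$, where
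$$e=\sum_{\chi\text{ earlier}}\rho_j(\chi)-\sum_{\chi\text{ later}}\rho_j(\chi).$$
By (9), $\rho_j$ equals $1$ on every $\pi_i$, on $x_i,\hat x_i$ for $j\le i<N$, and on $y_i,\hat y_i$ for $0<i<j$. It vanishes on all other factors. Summing over the $p_j$ occurrences of $\pi_j$ gives $(-1)^{j-1}q^{A_j-\kappa}[p_j]$. Multiplying by $\varsigma_1$ proves the proposition. ∎

## 4. The problem in one variable

Fix $r$ and put $v_p=\prod_j\sigma_j^{p_j}\,b_{r,p}$. In Case H we work modulo $\sum_{j\text{ black}}F_jL(\lambda)$. Let $\{v_p^*\}$ be the dual basis.

Since $A_j$ does not depend on $p_j$, Proposition 3.3 says that $X=\sum X_j$ and $\bar X=\sum Y_j$, where
$$X_jv_p=q^{A_j}[p_j+1]v_{p+\mathbf e_j},\qquad Y_jv_p=q^{-A_j}[p_j+1]v_{p+\mathbf e_j}.$$
Put $g_j=\exp_q(-X_j)$ and $h_j=\exp_q(Y_j)=\bar g_j^{-1}$. Define the involution
$$\psi_l(v)=g_lh_l\bar v=h_l\,\overline{h_l^{-1}v}.$$

Fix $l$ and all $p_j$ with $j\ne l$. Write $A=A_l$, $n=p_l$ and $v_n=v_p$. For $c\in(\frac12+\mathbb Z)\cup\{\pm\infty\}$, put
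$$\ell_a^c(z)=\begin{cases}1-q^{-a}z,&a>c,\\ 1+q^az,&a<c.\end{cases}$$
With $[z^t]$ denoting the coefficient of $z^t$, define
$$v_n^c=\sum_tq^{-\binom t2}\Big([z^t]\!\prod_{a\in J(n,A)}\!(\ell_a^c)^{-1}\Big)v_{n+t},\qquad w_n^c=\sum_tq^{\binom t2}\Big([z^t]\!\prod_{a\in J(n-1,A)}\!\ell_a^c\Big)v^*_{n-t}.$$
The $q$-binomial theorem gives
$$v_n^{-\infty}=h_lv_n,\qquad v_n^{+\infty}=g_lv_n,\qquad w_n^{-\infty}=v_n^*h_l^{-1},\qquad w_n^{+\infty}=v_n^*g_l^{-1}.\tag{10}$$

Put $\langle k\rangle=q^k+q^{-k}$ and $\delta=n-A$.

**Lemma 4.1.** *Let $\mu$ be the number of elements less than $c$ in $J(n,A)$ for (11), and in $J(n-1,A)$ for (12). Then*
$$v_n^c=\sum_{k\ge0}\frac{(-1)^k}{[k]!}\prod_{i=0}^{k-1}[\mu+i]\langle\delta+1-\mu+i\rangle\;h_lv_{n+k},\tag{11}$$
$$w_n^c=\sum_{k=0}^\mu\frac1{[k]!}\prod_{i=0}^{k-1}[\mu-i]\langle\delta-\mu-i\rangle\;v_{n-k}^*h_l^{-1}.\tag{12}$$
*In particular, $v_n^c$ is $\psi_l$-fixed and $w_n^c$ is $\psi_l$-real.*

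*Proof.* Write $(x)_k=\prod_{i=0}^{k-1}(1-q^{2i}x)$. We may treat the $v_n$, $n\geq0$, as independent symbols.

For (11), encode $v_{n+t}$ as $q^{\binom t2}z^t$. Then
$$v_n^c\leftrightarrow\frac1{(-q^{-\delta}z)_\mu\prod_{i=\mu}^n(1-q^{\delta-2i}z)},\qquad h_lv_{n+k}\leftrightarrow\frac{q^{\binom k2}z^k}{\prod_{i=-k}^n(1-q^{\delta-2i}z)}.$$
After cancelling common factors, we must expand $(q^{\delta-2\mu+2}z)_\mu/(-q^{-\delta}z)_\mu$ in the series $q^{\binom k2}z^k/(q^{\delta+2}z)_k$.

The $q$-Gauss sum [GR, §1.5] gives the power series identity
$$\frac{(yx)_\mu}{(x)_\mu}=\sum_{k\ge0}\frac{(q^{2\mu})_k(y)_k}{(q^2)_k(q^{2\mu}yx)_k}\,x^k .$$
Take $x=-q^{-\delta}z$ and $y=-q^{2(\delta+1-\mu)}$. We have
$$\frac{(q^{2\mu})_k}{(q^2)_k}=\frac{q^{k(\mu-1)}}{[k]!}\prod_{i=0}^{k-1}[\mu+i],\qquad (y)_k=q^{k(\delta+1-\mu)+\binom k2}\prod_{i=0}^{k-1}\langle\delta+1-\mu+i\rangle .$$
The total power of $q$ is $\binom k2$, which proves (11).

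For (12), encode $v^*_{n-t}$ as $q^{-\binom t2}z^t$. Then
$$w_n^c\leftrightarrow(-q^{1-\delta}z)_\mu\prod_{i=\mu}^{n-1}(1-q^{\delta-1-2i}z),\qquad v_{n-k}^*h_l^{-1}\leftrightarrow q^{-\binom k2}z^k\prod_{i=k}^{n-1}(1-q^{\delta-1-2i}z).$$
Cancel the factors with $i\ge\mu$. With symmetric $q$-binomial coefficients, the $q$-Vandermonde identity reads
$$(y)_\mu=\sum_{k=0}^\mu q^{k(\mu-k)}\begin{bmatrix}\mu\\k\end{bmatrix}(u)_{\mu-k}\prod_{i=0}^{k-1}(u-q^{2i}y).$$
Take $y=-q^{1-\delta}z$ and $u=q^{\delta+1-2\mu}z$. The last product equals $z^kq^{k(1-\mu)+\binom k2}\prod_{i=0}^{k-1}\langle\delta-\mu-i\rangle$. The total power of $q$ is $-\binom k2$, which proves (12).

The final assertion holds because all coefficients in (11) and (12) are bar-invariant. ∎

The substitution $A\mapsto-A$, $v_n\mapsto(-1)^nv_n$ interchanges $g_l$ and $h_l$. It gives a *mirror form* of (11) and (12). In that form $g_l$ replaces $h_l$, we have $\delta=n+A$, the integer $\mu$ counts elements greater than $c$, and there is an extra sign $(-1)^k$.

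Now average the two cuts next to zero. For $a\neq0$ we have $\ell_a^{\pm1/2}=\ell_a$, while $\ell_0^{\pm1/2}=1\pm z$. The average of $(1\pm z)^{-1}$ is $\hat\ell_0^{-1}$, and the average of $1\pm z$ is $\ell_0$. Hence
$$v^\circ:=\tfrac12(v_n^{1/2}+v_n^{-1/2})=\sum_tq^{-\binom t2}T_t(n,A)v_{n+t}$$
is $\psi_l$-fixed, and
$$w^\circ:=\tfrac12(w_n^{1/2}+w_n^{-1/2})=\sum_tq^{\binom t2}S_t(n,A)v^*_{n-t}$$
is $\psi_l$-real.

## 5. Proof of Theorem A

*Reduction to one variable.* The formula for $A_j$ shows that every $X_i$ commutes with every $Y_j$. It also shows that $X_iX_j=q^2X_jX_i$ and $Y_jY_i=q^2Y_iY_j$ for $i<j$. By Lemma 2.1,
$$\Upsilon=g_N\cdots g_1\,h_1\cdots h_N .$$
Put $G_l=h_1\cdots h_{l-1}\,g_N\cdots g_{l+1}$. Since $\bar g_j=h_j^{-1}$ and the $g$'s commute with the $h$'s,
$$\Upsilon\bar G_l=g_N\cdots g_l\,h_1\cdots h_l=G_l\,g_lh_l .$$
That is, $\psi_\imath G_l=G_l\psi_l$. So for every $l$, the vector $G_lv^\circ$ is $\psi_\imath$-fixed and the functional $w^\circ G_l^{-1}$ is $\psi_\imath$-real.

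*Choice of $l$.* Fix $p$ and put $J_j=J(p_j,A_j)$. Then
$$\min J_j-\max J_{j+1}=1+|r_j|>0.\tag{13}$$
So we can choose $l$ such that $J_j$ consists of positive integers for $j<l$ and of negative integers for $j>l$.

*The coefficients.* For $j>l$, the coefficient of $v_{p+t_j\mathbf e_j}$ in $g_jv_p$ is $q^{-\binom{t_j}2}T_{t_j}(p_j,A_j)$, by (10). The same holds for $h_jv_p$ when $j<l$. These coefficients depend on $A_j$ only through a factor $q^{t_jA_j}$ for $g_j$, and $q^{-t_jA_j}$ for $h_j$.

To compute $G_lv^\circ$, we apply $g_{l+1},\dots,g_N$ and then $h_{l-1},\dots,h_1$. When $g_j$ acts, $A_j$ has decreased by $\sum_{l\le i<j}t_i$. When $h_j$ acts, $A_j$ has increased by $\sum_{i>j}t_i$. These shifts contribute $q^{-\sum_{i<j}t_it_j}$ in total. Since
$$\sum_j\binom{t_j}2+\sum_{i<j}t_it_j=\binom{|t|}2,$$
the vector $\prod_j\sigma_j^{p_j}\,G_lv^\circ$ is the right side of (1).

In $w^\circ G_l^{-1}$ the inverse operators act in the same order, and they lower the $p_j$. The shifts therefore contribute $q^{+\sum_{i<j}t_it_j}$. By (10), $\prod_j\sigma_j^{p_j}\,w^\circ G_l^{-1}$ is the right side of (2).

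*Degrees.* By Lemma 2.2, it remains to show that the coefficients with $t\ne0$ lie in $q^{-1}\mathbb Z[q^{-1}]$.

For (1), every $T_k$ lies in $\mathbb Z[q^{-1}]$, and $T_1$ lies in $q^{-1}\mathbb Z[q^{-1}]$ because $\hat\ell_0$ has no linear term. This settles $|t|=1$. The factor $q^{-\binom{|t|}2}$ settles $|t|\geq2$.

For (2), the coefficient is a sum of terms $\pm q^{\binom{|t|}2-\sum_{a\in\Omega}|a|}$. Here $\Omega$ is a set of $|t|$ nonzero integers, which are at mutual distance at least $2$ by (13). If $n_+$ of them are positive and $n_-$ are negative, then
$$\sum_{a\in\Omega}|a|\ge n_+^2+n_-^2\ge\frac{|t|^2}2>\binom{|t|}2 .$$
This proves Theorem A. ∎

## 6. Proof of Theorem B

We have $b\in\mathbf B(\lambda-s\omega_1)$. Let $\chi\in L(\lambda-s\omega_1)^*$ be the element dual to it. Then $\phi_b=x_0^s\chi$ by (4). Since $x_0$ has highest weight and $x_N$ has lowest weight, Lemma 3.1 shows that each $x_0^{s-k}\chi x_N^k$ is dual canonical.

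We first identify $c_k(M)$. The identities
$$[a]\langle a\rangle=[2a],\qquad [a]\langle a'\rangle+\langle a\rangle[a']=2[a+a']\tag{14}$$
show that, for $M>0$, $c_k(M)$ is the average of
$$\frac1{[k]!}\prod_{i=0}^{k-1}[\mu-i]\langle M-\mu-i\rangle$$
over $\mu=\lfloor M/2\rfloor$ and $\mu=\lceil M/2\rceil$. In particular, $c_k(M)$ is a bar-invariant element of $\mathbb Q[q^{\pm1}]$.

Let $\mathcal N\subset L(\lambda-s\omega_1)^*$ be the sum of the weight spaces with the same $d_1$ and $d_N$ as $\chi$. For $\chi'\in\mathcal N$, let $\Gamma(\chi')$ be the right side of (3) with $\chi'$ in place of $\chi$, and put $\Gamma_0(\chi')=x_0^s\chi'$. Both maps are $\mathbf U_\bullet$-linear, because $x_0$ and $x_N$ span trivial $\mathbf U_\bullet$-modules and $Z$ commutes with $\mathbf U_\bullet$.

*Black-highest elements.* Let $\chi'\in\mathcal N$ be dual canonical and black-highest. In the notation of Case H, $x_0^s\chi'=\phi_{r,p}$ with $p_1\ge s$, and $x_0^{s-k}\chi'x_N^k=\phi_{r,p-k\mathbf e_1}$. Proposition 3.2 gives
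$$(\lambda,\gamma)-d_N=\sum_j p_j+\sum_i r_i^+,$$
so $A_1+p_1=M$. Then $\min J_1=M-2p_1\le0$, and we may take $l=1$ in §5.

The set $J(p_1-1,A_1)=\{M-1,M-3,\dots,M+1-2p_1\}$ has $\max(0,\lfloor M/2\rfloor)$ positive elements and $\max(0,\lceil M/2\rceil)$ nonnegative elements. Both numbers are at most $s$. The mirror form of (12) gives
$$w^\circ=\sum_{k=0}^s(-1)^kc_k(M)\,v^*_{p-k\mathbf e_1}\,g_1^{-1}.$$
Also $g_1^{-1}G_1^{-1}=g^{-1}=\sum_tq^{\binom t2}X^t/[t]!$. Hence $\Gamma(\chi')=\phi^\imath_{r,p}$ by §5.

*All elements.* Let $\mathcal L$ denote the span of the dual canonical basis over the ring of rational functions regular at $q=\infty$. It is dual to a crystal lattice for $\mathbf U_\bullet$. By [K, Theorem 3], a finite-dimensional module with a crystal basis is a direct sum of simple modules with their standard crystal bases.

Hence a $\mathbf U_\bullet$-linear map $\mathcal N\to L(\lambda)^*$ sends $\mathcal L$ into $q^{-1}\mathcal L$ as soon as it does so on the black-highest dual canonical elements. We have just proved this for $\Gamma-\Gamma_0$. Therefore $\Gamma(\chi)\in\phi_b+q^{-1}\mathcal L$.

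The element $Z$ is a Lusztig root vector, so its divided powers are integral. Thus the coefficients of $\Gamma(\chi)-\phi_b$ are Laurent polynomials, and they lie in $q^{-1}\mathbb Q[q^{-1}]$.

Finally, $\Gamma(\chi)$ is a bar-invariant functional composed with $g^{-1}$, so it is $\psi_\imath$-real by Lemma 2.1. Lemma 2.2 gives $\Gamma(\chi)=\phi_b^\imath$. ∎

## 7. Consequences

### 7.1. Diagonal blocks

**Corollary 7.1.** *Let $\lambda$ be arbitrary, and let $b,b'\in\mathbf B(\lambda)$ lie in isomorphic components of the $\mathbf U_\bullet$-crystal. The coefficient of $b'$ in $b^\imath$ vanishes unless $b$ and $b'$ correspond under the isomorphism. If they do, it equals the coefficient given by (1) for the highest elements of the two components.*

*Proof.* Filter $L(\lambda)$ by the highest weights $\mu$ of its $\mathbf U_\bullet$-constituents. By [L, 27.1.7–27.1.8], the filtration is compatible with the canonical basis. Each subquotient is, as a based module, the tensor product of the simple $\mathbf U_\bullet$-module of highest weight $\mu$ with a multiplicity space.

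Since $\Upsilon$ commutes with $\mathbf U_\bullet$, it acts only on the multiplicity space. By uniqueness, the corresponding block of the transition matrix is the identity tensored with the block on highest elements. ∎

### 7.2. Signs

**Corollary 7.2.** *Each coefficient in (1) lies in $\pm\mathbb N[q^{-1}]$, with sign $\prod_j\sigma_j^{t_j}\prod_{j:A_j<0}(-1)^{t_j}$. The expansions of the $b^\imath$ have nonnegative coefficients for all $\lambda$ if and only if $N=2$ and $(\varsigma_1,\varsigma_2)\in\{(1,q),(q,1)\}$.*

*Proof.* If $A\ge0$, each negative $a\in J(n,A)$ pairs with $-a\in J(n,A)$, and $\ell_a\ell_{-a}=1-q^{-2|a|}z^2$. So $T_t(n,A)\in\mathbb N[q^{-1}]$. Also $T_t(n,-A)=(-1)^tT_t(n,A)$. This proves the first claim.

For the two listed parameters, $\sigma=1$ and $A_1\ge0\ge A_2$, which gives positivity.

Conversely, take $\lambda=\omega_j$, $r=0$, $p=0$ and $t=\mathbf e_j$ in Case H. The coefficient is $\sigma_j\operatorname{sgn}(\kappa+1-j)q^{-|\kappa+1-j|}$. Nonnegativity for $j=1,2$ forces $\sigma=1$ and $\kappa\in\{0,1\}$. If $N\ge3$, the coefficient for $j=3$ is then negative. ∎

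For example, let $N=3$ and $\varsigma_1=q$. For the lowest element $b$ of $\mathbf B(\gamma)$,
$$b^\imath=b+q^{-1}F_1F_2F_3\eta-q^{-1}F_3F_2F_1\eta-q^{-3}\eta .$$

### 7.3. Chen's formulas for every $N$

Put $m^{(l)}_{r,p}=h_1\cdots h_l\,g_N\cdots g_{l+1}\,b_{r,p}$. If $\min J_l>0>\max J_{l+1}$, then §5 gives $b^\imath_{r,p}=m^{(l)}_{r,p}$.

If $\min J_l\le0\le\max J_l$, put $\alpha=1-\min J_l$. Average (11) over $\mu=\lfloor\alpha/2\rfloor$ and $\mu=\lceil\alpha/2\rceil$, and use (14). This gives
$$b^\imath_{r,p}=m^{(l)}_{r,p}+\sum_{k\ge1}\frac{(-\sigma_l)^k}{[k]!}\,C_k\;m^{(l)}_{r,p+k\mathbf e_l},\tag{15}$$
where
$$C_k=\prod_{i=0}^{k-1}[\alpha+2i]\quad(\alpha\text{ even}),\qquad C_k=[\alpha+k-1]\prod_{i=0}^{k-2}[\alpha+1+2i]\quad(\alpha\text{ odd}).$$

Now let $N=2$, $\sigma=1$ and $\kappa\in\{0,1\}$. Take $b_{r,p}=F_1^{(\mathsf a)}F_2^{(\mathsf b)}F_1^{(\mathsf c)}\eta$ with $\mathsf b\ge \mathsf a+\mathsf c$. Then $r_1=\mathsf a+\mathsf c-\mathsf b$ and $p=(m-\mathsf c,\,n-\mathsf b+\mathsf c)$. Chen's two parameters are
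$$\alpha=1-\min J_1=m-n+\mathsf b-2\mathsf c+1-\kappa,\qquad \beta=1+\max J_2=n-m+\mathsf a-2\mathsf b+3\mathsf c+\kappa .$$
Moreover,
$$m^{(1)}_{r,p}=\sum_tq^{-\binom{|t|}2-A_1t_1+A_2t_2}\begin{bmatrix}p_1+t_1\\t_1\end{bmatrix}\begin{bmatrix}p_2+t_2\\t_2\end{bmatrix}b_{r,p+t}.$$
This is the expansion of the monomial $B_1^{(\mathsf a)}B_2^{(\mathsf b)}B_1^{(\mathsf c)}\eta$ in [WZ, Proposition 5.9], in the corrected form of [C, Lemma 4.1].

So (15) with $l=1$ is Chen's formula for $\alpha>0$. The mirror form of (11) with $l=2$ gives his formula for $\beta>0$. If $\alpha,\beta\le0$, then $b^\imath_{r,p}$ is the monomial. The other family of monomials follows by applying $\tau$. The coefficients depend on $m,n$ only through $\zeta=m-n$, so the identities pass to the modified algebra $\dot{\mathbf U}^\imath1_\zeta$, as in [C, §7].

Theorem A also gives closed formulas between the icanonical basis $\mathfrak B^{(\mathsf a,\mathsf b,\mathsf c)}$ and the standardized canonical basis $\Delta^{(\mathsf a,\mathsf b,\mathsf c)}$ of $\dot{\mathbf U}^\imath1_\zeta$. Let $m,n\to\infty$ with $m-n=\zeta$. By [C, §2.4], $\mathfrak B^{(\mathsf a,\mathsf b,\mathsf c)}\eta$ is eventually $b^\imath_{r,p}$, and the coefficients of $\Delta^{(\mathsf a,\mathsf b,\mathsf c)}\eta-b_{r,p}$ tend to zero $q^{-1}$-adically. Define
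$$\sum_t\mathsf T_t(\alpha)z^t=\prod_{k\ge0}\hat\ell_{2k+1-\alpha}^{-1},\qquad \sum_t\mathsf S_t(\alpha)z^t=\prod_{k\ge1}\ell_{2k-\alpha}.$$
Taking limits in (1) and (2), with sums over $0\le x\le \mathsf a$ and $0\le y\le \mathsf c$, gives
$$\mathfrak B^{(\mathsf a,\mathsf b,\mathsf c)}=\sum_{x,y}q^{-\binom{x+y}2}\,\mathsf T_y(\alpha)\,\mathsf T_x(\beta)\;\Delta^{(\mathsf a-x,\,\mathsf b-x-y,\,\mathsf c-y)},$$
$$\Delta^{(\mathsf a,\mathsf b,\mathsf c)}=\sum_{x,y}q^{\binom{x+y}2}\,\mathsf S_y(\alpha+y-x)\,\mathsf S_x(\beta+x-y)\;\mathfrak B^{(\mathsf a-x,\,\mathsf b-x-y,\,\mathsf c-y)}.$$
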